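\documentclass[12pt]{article}
\title{The local structure of $\mathrm{NTP}_2$ locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NIP}{\ensuremath{\mathrm{NIP}}}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\oU}{\overline{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
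\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We show that a compact metrizable space whose uniformity is definable in an $\NTP$ structure is finite dimensional and, on a dense open set, locally homeomorphic to $\R^k$ or to the product of $\R^k$ and a Cantor set. No order, group operation or real-valued function is assumed. The real coordinates are constructed from the uniformity, and they are definable. The result extends to locally compact, definably $\sigma$-compact structures, and to all sets definable in their open core. It follows that such a structure is totally disconnected or interprets $(\R,<)$, and that a homogeneous, locally connected, locally compact metric space in which the comparison of distances is $\NTP$ is a manifold.
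\end{abstract}

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45, 03C64 (Primary); 54F15, 54F45 (Secondary).}

\section{Introduction}

Much is now known about how combinatorial tameness restricts the definable subsets of a space given in advance, such as $\R$ or $\Q_p$. Walsberg~\cite{Wal22} proved that $\NIP$ expansions of $(\R,<,+)$ by closed sets are generically locally o-minimal. And\'ujar Guerrero~\cite{AG26} proved that every set definable in the open core of an $\NTP$ definably $\sigma$-compact uniform structure is constructible. For the real field, Miller's conjecture on expansions by closed sets has recently been settled~\cite{MC26}.

This paper is about the space itself. The theorems of~\cite{AG26} concern arbitrary uniform structures, that is, structures carrying a uniformity with a definable basis. Yet the familiar locally compact examples are all assembled from real and totally disconnected pieces. One may ask whether a Menger curve, a pseudo-arc, or some new kind of continuum could also carry a tame geometry. Our main result shows that, generically, there is nothing else. See Section~\ref{sec:prelim} for definitions.

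\begin{thmA}\label{thm:main}
Let $\Mm$ be an $\NTP$ definably $\sigma$-compact uniform structure whose underlying space is locally compact and metrizable. Let $X\subseteq M^n$ be definable in the open core; for instance, let $X=M$. Then every point in some dense open subset of $X$ has a neighborhood homeomorphic to
\[
\R^k \qquad\text{or}\qquad \R^k\times 2^\omega
\]
for some $k\geq 0$. The neighborhood can be chosen definable, and in such a way that each of the $k$ real coordinates induces a definable preorder on it.
\end{thmA}

All these local models occur in $\NIP$ structures, as $\R^k$ and $\R^k\times\Z_p$. The theorem fails if the definable uniformity is weakened to a definable topology, or if the compactness assumptions are dropped (Remark~\ref{rem:sharp}). It can be compared with the solution of Hilbert's fifth problem, by which a finite dimensional locally compact group is locally the product of a Euclidean space and a totally disconnected one~\cite{MZ55}. Here there is no group, and its role is played by a combinatorial condition.

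The hypotheses of Theorem~\ref{thm:main} do not mention the real line, and the main task is to find it.

\begin{thmA}\label{thm:arc}
Let $\Mm$ be as in Theorem~\ref{thm:main}. Every compact definable set that is not totally disconnected has a compact definable subset with a closed definable total preorder whose quotient is isomorphic to $([0,1],\leq)$. In particular, either $M$ is totally disconnected or $\Mm$ interprets $(\R,<)$.
\end{thmA}

Finite dimensionality need not be assumed either. It holds without any compactness.

\begin{thmA}\label{thm:dim}
Let $\Mm$ be an $\NTP$ uniform structure. The small inductive dimension of $M^n$ is finite, and is at most the burden of $M^n$.
\end{thmA}

These results are new already for $\NIP$ structures. For metric spaces they take the following form.

\begin{thmA}\label{thm:metric}
Let $(X,d)$ be a nonempty locally compact metric space, and suppose that the structure on $X$ given by the relation $d(x,y)<d(u,v)$ is $\NTP$. Then:
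\begin{enumerate}
\item $X$ is finite dimensional, and a dense open subset of $X$ is locally homeomorphic to spaces $\R^k$ or $\R^k\times 2^\omega$.
\item If $X$ is locally connected, then it has a dense open subset that is locally Euclidean.
\item If $X$ is locally connected and topologically homogeneous, then it is a manifold.
\end{enumerate}
\end{thmA}

Thus every compatible metric on the Sierpi\'nski carpet, the Menger curve or the pseudo-arc has $\TP$. Also, the Bing--Borsuk conjecture~\cite{BB65}, that finite dimensional homogeneous absolute neighborhood retracts are manifolds, holds for locally compact spaces with an $\NTP$ metric.

The closest earlier results that we know start from more structure. Walsberg~\cite{Wal15} describes metric spaces definable in o-minimal fields, where coordinates are present from the outset. Simon and Walsberg~\cite{SW19} develop tame topology for dp-minimal uniform structures, relative to the home sort. Macpherson and Tent~\cite{MT16} show that an $\NTP$ profinite group with uniformly definable open subgroups is virtually a finite product of $p$-adic analytic groups. Simon~\cite{Sim21} constructs linear quasi-orders in unstable $\NIP$ theories by different means, and without reference to a topology.

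From~\cite{AG26} we use constructibility, and a Baire-type lemma that goes back to~\cite{Wal22}. Our Lemma~\ref{lem:chain} is a uniform version of~\cite[Lemma 8.1]{AG26}. Lemma~\ref{lem:good} is a definable form of Fort's theorem~\cite{For51}. The last step in the construction of the order adapts Eilenberg's idea~\cite{Eil41} of ordering a connected space whose square is separated by the diagonal.

The paper is organized as follows. Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:chain} we bound the number of times one can pass to the boundary of a ball, and prove Theorem~\ref{thm:dim}. Section~\ref{sec:thin} introduces thin and solid sets, which are definable counterparts of totally disconnected and connected sets. Section~\ref{sec:arcs} is the core of the paper. There we take a solid set in which balls have thin boundaries, and show that pieces of these boundaries are the level sets of a linear order. In Section~\ref{sec:charts} we assemble such orders into charts with thin fibers. In Section~\ref{sec:trivial} we trivialize the charts and prove Theorems~\ref{thm:main}, \ref{thm:arc} and~\ref{thm:metric}.

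\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Definable means definable with parameters. For $R\subseteq X\times Y$ we write $R_x$ for the fiber over $x\in X$. We write $\cl$, $\inte$ and $\bd$ for closure, interior and boundary, and $\bd_Y(A)$ for the boundary of $A\cap Y$ in the subspace $Y$. A continuum is a compact connected space with more than one point.

A structure has $\TP$ if some formula has, for all $d$ and $m$, a $d\times m$ array of instances such that the instances in each row are pairwise inconsistent, while any choice of one instance from each row is consistent. Otherwise it is $\NTP$. If $d$ is fixed, and such arrays exist for all $m$ with the choices consistent with a set $X$, then the burden of $X$ is at least $d$. Every $\NIP$ structure is $\NTP$.

\subsection{Uniform structures}

A \emph{uniform structure} $\Mm$ is a structure with a Hausdorff uniformity on $M$ that has a definable basis of open symmetric entourages. The letters $U,V$ range over the basic entourages of the relevant power of $M$. We put $U[x]=\{y:(x,y)\in U\}$ and $U[A]=\bigcup_{x\in A}U[x]$, and use the same notation for $\oU=\cl(U)$. A property holds for \emph{arbitrarily small} $U$ if every entourage contains some $U$ with the property.

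The \emph{open core} of $\Mm$ is the reduct generated by the closed definable sets. We keep the standing convention of~\cite{AG26} that the basis of the uniformity can be chosen definable in the open core. This is automatic for the metric structures of Theorem~\ref{thm:metric}. The structure is \emph{definably $\sigma$-compact} if $M$ is the union of an upward directed definable family of definably compact sets. Compact sets are definably compact, so this holds whenever $M$ is compact.

\begin{fact}[{\cite[Theorem A, Remark 3.4, Lemma 3.7]{AG26}}]\label{fct:cons}
Let $\Mm$ be an $\NTP$ definably $\sigma$-compact uniform structure. In any elementary extension of its open core, every definable set is a finite Boolean combination of closed sets. Consequently, a definable subset of a set $Z$ either has interior in $Z$ or is nowhere dense in $Z$.
\end{fact}

In this situation every definable set has a dense open subset that is locally closed, namely its interior in its closure.

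\begin{fact}[{\cite[Lemma 5.1]{AG26}}]\label{fct:baire}
Let $\Mm$ be an $\NTP$ uniform structure, $Z\subseteq M^n$ an arbitrary nonempty set, and $\Ff$ a definable family of closed subsets of $M^n$. There are finitely many nonempty open subsets $W_1,\ldots,W_m$ of $Z$ such that every member of $\Ff$ that meets all the $W_i$ has interior in $Z$.
\end{fact}

\begin{corollary}\label{cor:baire}
Let $\Mm$ and $Z$ be as in Fact~\ref{fct:baire}. Let $(S_U)$ be a definable family of nowhere dense subsets of $Z$, indexed by the basic entourages.
\begin{enumerate}
\item Some nonempty open subset of $Z$ is disjoint from $S_U$ for arbitrarily small $U$.
\item If $S_U$ increases as $U$ decreases, then $\bigcup_U S_U$ is nowhere dense in $Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Fact~\ref{fct:baire} to the closures of the $S_U$. Each $S_U$ misses some $W_i$. Since the entourages are directed, one $W_i$ works for arbitrarily small $U$. For (2), apply (1) in each nonempty open subset of $Z$.
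\end{proof}

\section{Chains of boundaries}\label{sec:chain}

In this section $\Mm$ is any $\NTP$ uniform structure, and $\Ff$ is a definable family of closed subsets of $M^n$. An \emph{$\Ff$-chain of length $d$} is a sequence of nonempty sets $Z_0,\ldots,Z_d\subseteq M^n$, not necessarily definable, such that for each $i\geq 1$ there is $F_i\in\Ff$ with
\[
Z_i\subseteq \bd_{Z_{i-1}}(F_i)=Z_{i-1}\cap F_i\cap\cl(Z_{i-1}\setminus F_i).
\]

\begin{lemma}\label{lem:chain}
The lengths of $\Ff$-chains are bounded by an integer, and are at most the burden of $M^n$.
\end{lemma}
\begin{proof}
Fix a chain of length $d$, and fix $m$. By downward induction on $i\leq d$ we choose entourages $U_{i,1}\supseteq\cdots\supseteq U_{i,m+1}$, and put
\[
S_{i,j}=U_{i,j}[F_i]\setminus U_{i,j+1}[F_i]\qquad (1\leq j\leq m).
\]
We ensure that, for all $j_i,\ldots,j_d$, the interior of $S_{i,j_i}\cap\cdots\cap S_{d,j_d}$ meets $Z_{i-1}$.

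At stage $i$ we are given finitely many open sets $W$ meeting $Z_i$. These are the interiors obtained at stage $i+1$, or just $M^n$ if $i=d$. Let $U_{i,1}$ be arbitrary, and suppose that $U_{i,j}$ has been chosen. Each open set $W\cap U_{i,j}[F_i]$ meets $Z_i$, so it contains a point $z_W\in Z_{i-1}\setminus F_i$. As $F_i$ is closed, there is $U_{i,j+1}\subseteq U_{i,j}$ such that no $z_W$ lies in the closure of $U_{i,j+1}[F_i]$. Then $z_W$ is interior to $W\cap S_{i,j}$, as required.

For each $i$ the sets $S_{i,j}$ are pairwise disjoint. All of them are instances of one formula, which depends only on $\Ff$. So the burden of $M^n$ is at least $d$, and $\NTP$ bounds $d$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $\mathcal{P}$ be any class of nonempty subsets of $M^n$. Every member of $\mathcal P$ contains some $Y\in\mathcal P$ such that no set $\bd_Y(F)$, for $F\in\Ff$, contains a member of $\mathcal P$.
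\end{corollary}
\begin{proof}
Otherwise there are $\Ff$-chains of every length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\Ff$ be the family of sets $\oU[x]$. If $\ind Z\geq d+1$, then $\ind\bd_Z(\oU[x])\geq d$ for some $x\in Z$ and some $U$. Indeed, the interiors in $Z$ of the sets $\oU[x]\cap Z$ form a neighborhood basis at $x$, and their boundaries are contained in the sets $\bd_Z(\oU[x])$. Hence $\ind M^n\geq d$ gives an $\Ff$-chain of length $d$, and Lemma~\ref{lem:chain} applies.
\end{proof}

\section{Thin and solid sets}\label{sec:thin}

From now on $\Mm$ is as in Theorem~\ref{thm:main}. We replace it by its open core, so that Fact~\ref{fct:cons} applies to all definable sets. We fix a compact definable set $K\subseteq M^n$ and a highly saturated elementary extension $\MM$ of $\Mm$. Until Proposition~\ref{prop:chart} we work in $\MM$, with definable subsets of powers of $K(\MM)$.

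We call such a set \emph{compact} if it is closed. First-order consequences of compactness transfer from $\Mm$ to $\MM$, and we use them freely. For instance, the tube lemma holds, continuous definable images of compact sets are compact, and every point of a locally closed set has arbitrarily small compact neighborhoods in it. A definable family of compact sets $F_x$ is \emph{continuous} if $\{x:F_x\subseteq O\}$ and $\{x:F_x\cap O\neq\emptyset\}$ are open for every definable open set $O$. The union of a continuous family over a compact set is compact.

\subsection{Good points}

Let $R\subseteq D\times Y$ be definable. A point $x\in D$ is \emph{good for $R$} if, whenever $(x,y)\in\cl(R)$ and $W$ is a neighborhood of $y$, we have $R_{x'}\cap W\neq\emptyset$ for all $x'$ in a neighborhood of $x$ in $D$. In this case $\cl(R)_x=\cl(R_x)$, and the projection $R\to D$ is open at every point over $x$. The set of good points is definable, uniformly in the parameters of $R$.

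\begin{lemma}\label{lem:good}
The points that are not good for $R$ form a nowhere dense subset of $D$. This holds in $\Mm$ as well as in $\MM$.
\end{lemma}
\begin{proof}
The statement is first-order, so we may work in $\Mm$. Let $S_U$ be the set of $x$ for which the condition fails for some $y$ with $W=U[y]$. By Corollary~\ref{cor:baire}(2) it suffices to show that each $S_U$ is nowhere dense. Since $Y$ lies in a compact set, it is covered by finitely many definable open sets $W_i$ with $W_i\times W_i\subseteq U$. Let $D_i=\{x\in D:R_x\cap W_i\neq\emptyset\}$. By Fact~\ref{fct:cons}, each $\bd_D(D_i)$ is nowhere dense.

Suppose that $x$ lies in none of these boundaries, and let $(x,y)\in\cl(R)$. Choose $i$ with $y\in W_i$. Then $x\in\cl(D_i)$, so $x$ is interior to $D_i$. As $W_i\subseteq U[y]$, this shows that $x\notin S_U$.
\end{proof}

\subsection{Compact open subsets}

\begin{definition}
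A definable set $Y$ is \emph{solid} if it is nonempty and locally closed, and no nonempty definable subset of $Y$ is both compact and open in $Y$. A definable set is \emph{thin} if it has no solid definable subset. A point $y\in F$ is \emph{split in $F$} if it has a neighborhood basis in $F$ consisting of definable compact open subsets of $F$.
\end{definition}

Nonempty definable open subsets of solid sets are solid, and definable subsets of thin sets are thin. Suppose that $F$ is closed in a locally closed set $Y$ and that $y$ is split in $F$. Then $y$ has arbitrarily small compact neighborhoods $T$ in $Y$ with $\bd_Y(T)\cap F=\emptyset$. To see this, take $T=Y\cap\oU[G]$, where $G$ is a small compact open neighborhood of $y$ in $F$ and $U$ is small enough.

\begin{lemma}\label{lem:thin}
Let $(F_t)$ be a definable family of thin sets. There is a definable family $\Gg$ such that, for each $t$, a dense set of points of $F_t$ have a neighborhood basis in $F_t$ consisting of compact open subsets of $F_t$ that belong to $\Gg$. In particular, split points are dense in every thin set.
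\end{lemma}
\begin{proof}
Every ball meeting $F_t$ contains a nonempty locally closed open subset of $F_t$. That subset is not solid, so the ball contains a nonempty definable compact open subset of $F_t$. By saturation, finitely many formulas suffice to define such subsets for all balls and all $t$. Let $\Gg$ be the family of their instances.

Fix $t$. Let $S_U$ be the set of points of $F_t$ that lie in no compact open subset $G$ of $F_t$ with $G\in\Gg$ and $G\times G\subseteq U$. It is nowhere dense in $F_t$. Now apply Corollary~\ref{cor:baire}(2).
\end{proof}

The next lemma says that, in a solid set, a boundary cannot be removed by a small perturbation. It is our substitute for connectedness.

\begin{lemma}\label{lem:essential}
Let $Y$ be solid, and let $Y=P\sqcup F\sqcup N$ be a definable partition with $P$ and $N$ open in $Y$. Let $y\in\cl(P)\cap\cl(N)\cap Y$, and let $T$ be a compact neighborhood of $y$ in $Y$ with $\bd_Y(T)\cap F=\emptyset$. There are compact sets $A\subseteq P\cap T$ and $B\subseteq N\cap T$, with $\bd_Y(T)\subseteq A\cup B$, such that no definable clopen subset of $T$ contains $A$ and misses $B$.
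\end{lemma}
\begin{proof}
Two definable clopen subsets of $T$ with the same trace on $\bd_Y(T)$ are equal, because their symmetric difference is compact and open in $Y$. Consider the compact sets $A=P\cap\bd_Y(T)$ and $B=N\cap\bd_Y(T)$. If they do not work, there is exactly one definable clopen subset $R$ of $T$ that contains $A$ and misses $B$. If $y\in R$, add a point of $N\cap R$ to $B$. If $y\notin R$, add a point of $P\cap T\setminus R$ to $A$.
\end{proof}

\section{Constructing arcs}\label{sec:arcs}

\begin{definition}
An \emph{arc} is a compact definable set $C$ with a closed definable total preorder, such that the quotient $J$ is a dense linear order with more than one point, and the quotient map $f:C\to J$ is open for the order topology.
\end{definition}

The map $f$ is continuous, since the preorder is closed. Being an arc is a first-order condition on the parameters. For an arc in $\Mm$, the quotient $J$ is a compact metrizable dense linear order, so it is isomorphic to $[0,1]$.

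We show in three steps that every solid set contains an arc. The first step produces a well-behaved family of thin boundaries.

\begin{lemma}\label{lem:incidence}
Every solid set contains a solid set $Y$ with a partition $Y^2=P\sqcup I\sqcup N$ into symmetric definable sets, such that $P$ and $N$ are open in $Y^2$, $I$ is nonempty, and:
\begin{enumerate}
\item $I_x$ is thin for every $x\in Y$;
\item $I_x\subseteq\cl(P_x)\cap\cl(N_x)$ for every $x\in Y$;
\item the two projections $I\to Y$ are open.
\end{enumerate}
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:descent}, the given set contains a solid set $Y'$ such that every set $\bd_{Y'}(\oU[x])$ is thin. For each $U$, let $P^U$ be the interior of $\oU\cap Y'^2$ in $Y'^2$. Let $N^U=Y'^2\setminus\cl(P^U)$, and let $I^U$ be the rest of $Y'^2$. These sets are symmetric. Since $P^U$ is the interior of a closed set, $I^U$ is the boundary of both $P^U$ and $N^U$.

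By Lemma~\ref{lem:good} and Corollary~\ref{cor:baire}(1), there is a nonempty definable open set $Y\subseteq Y'$ such that, for arbitrarily small $U$, every point of $Y$ is good for each of
\[
P^U,\qquad N^U,\qquad I^U,\qquad Y'^2\setminus\oU.
\]
Fix $x_0\in Y$ and such a $U$, small enough that $\oU[x_0]\cap Y'$ is a compact subset of $Y$. Let $P,I,N$ be the traces of $P^U,I^U,N^U$ on $Y^2$.

The set $P_{x_0}\cup I_{x_0}$ is compact, and $P_{x_0}$ is open and contains $x_0$. Since $Y$ is solid, $I_{x_0}\neq\emptyset$. Goodness for $P^U$ and $N^U$ gives (2), and goodness for $I^U$ together with symmetry gives (3). Finally, $I^U\subseteq\oU\cap\cl(Y'^2\setminus\oU)$. So goodness for $Y'^2\setminus\oU$ gives $I_x\subseteq\bd_{Y'}(\oU[x])$, and (1) follows.
\end{proof}

A priori the sets $I_x$ could cross one another. The second step shows that, locally, any two of them are equal or disjoint.

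\begin{lemma}\label{lem:levels}
Every solid set contains a solid set $Y$ for which there is a definable family of partitions $Y=L_x\sqcup F_x\sqcup H_x$, indexed by a definable set $X$, with the following properties.
\begin{enumerate}
\item The sets $F_x$, called \emph{levels}, are nonempty and compact. They cover $Y$, and any two are equal or disjoint.
\item The family $(F_x)$ is continuous, and $\bigcup_{x\in X'}F_x$ is open in $Y$ for every open $X'\subseteq X$.
\item $L_x$ and $H_x$ are unions of levels. The sets $\{(x,y):y\in L_x\}$ and $\{(x,y):y\in H_x\}$ are open in $X\times Y$.
\item $F_x\subseteq\cl(L_x)\cap\cl(H_x)$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_0^2=P\sqcup I\sqcup N$ be given by Lemma~\ref{lem:incidence}. Topological notions refer to $Y_0$. Put
\[
\Sigma=\{(x_0,x,y):y\in I_{x_0}\cap I_x\}.
\]
For an entourage $V$, let $\Sigma^P_V$ be the set of triples $(x_0,x,y)\in\Sigma$ such that
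\[
x\in\cl\{x'\in Y_0: I_{x_0}\cap V[y]\subseteq P_{x'}\}.
\]
Define $\Sigma^N_V$ in the same way from $N$. These sets increase as $V$ decreases.

\begin{claim}\label{claim:dense}
The sets $\bigcup_V\Sigma^P_V$ and $\bigcup_V\Sigma_V^N$ are dense in $\Sigma$.
\end{claim}
\begin{proof}[Proof of the claim]
We treat $P$; the argument for $N$ is the same. Let $(x_0,x,y)\in\Sigma$. Split points are dense in the thin set $I_{x_0}$, and the projections of $I$ are open. So, after moving $y$ and $x$ slightly, we may assume that $y$ is split in $I_{x_0}$. After moving $x$ again inside $I_y$, we may assume that $x$ is split in $I_y$.

Take a small compact neighborhood $T$ of $x$ whose boundary misses $I_y$. Apply Lemma~\ref{lem:essential} to $T$ and the partition $Y_0=P_y\sqcup I_y\sqcup N_y$, obtaining $A\subseteq P_y$ and $B\subseteq N_y$. By the tube lemma there is a small compact open neighborhood $G$ of $y$ in $I_{x_0}$ with $A\times G\subseteq P$. The set
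\[
R=\{x'\in Y_0:G\subseteq P_{x'}\}
\]
is open, contains $A$, and misses $B$. So $R\cap T$ is not closed, and there is a point $x_1\in T\cap\cl(R)\setminus R$.

Now $\{x_1\}\times G$ is contained in $\cl(P)$ but not in $P$. Hence some $y_1\in G$ lies in $I_{x_1}$. Choose $V$ with $I_{x_0}\cap V[y_1]\subseteq G$. Then $(x_0,x_1,y_1)\in\Sigma^P_V$, and this triple is as close as we like to the given one.
\end{proof}

Apply Corollary~\ref{cor:baire}(2) and Fact~\ref{fct:cons} in each nonempty open subset of $\Sigma$. By Claim~\ref{claim:dense}, the union over $V$ of the interiors of $\Sigma^P_V$ in $\Sigma$ is dense in $\Sigma$. The same holds for $N$, and for the images of these two dense open sets under the map exchanging $x_0$ and $x$. We intersect the four dense open sets. This gives an entourage $V$ and definable open sets $X_0,X_1,Y_1\subseteq Y_0$, with $Y_1\times Y_1\subseteq V$, such that
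\[
\Sigma_0=\Sigma\cap(X_0\times X_1\times Y_1)
\]
is nonempty and, for each $(x_0,x,y)\in\Sigma_0$, both $(x_0,x,y)$ and $(x,x_0,y)$ lie in $\Sigma^P_V\cap\Sigma^N_V$.

Let $(x_0,x,y)\in\Sigma_0$. Every $y'\in I_{x_0}\cap V[y]$ satisfies $(x,y')\in\cl(P)\cap\cl(N)$, so $y'\in I_x$. By symmetry,
\begin{equation}\label{eq:germ}
I_{x_0}\cap Y_1=I_x\cap Y_1.
\end{equation}

Replace $Y_1$ by its open subset $Y_1\cap\bigcup_{x_0\in X_0}I_{x_0}$; this does not change $\Sigma_0$. Pick $x_1\in X_1$ and a point $y_1\in Y_1$ that is split in $I_{x_1}$. Let $T\subseteq Y_1$ be a compact neighborhood of $y_1$ whose boundary misses $I_{x_1}$. Shrink $X_1$ around $x_1$ so that, for all $x\in X_1$, the set
\[
F_x=I_x\cap T
\]
is nonempty and misses $\bd(T)$. Since $I$ is closed and its projections are open, the family $(F_x)_{x\in X_1}$ is continuous, and its union over any open subset of $X_1$ is open. Let $Y_2=\bigcup_{x\in X_1}F_x$.

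Suppose that $x,x'\in X_1$ and $y\in F_x\cap F_{x'}$. Choose $x_0\in X_0$ with $y\in I_{x_0}$. By~\eqref{eq:germ}, $F_x=I_{x_0}\cap T=F_{x'}$. So each $y\in Y_2$ lies in a unique level $F(y)$, which depends continuously on $y$. Moreover, $F_x\subseteq I_{x_0}\cap V[y]$ and $(x_0,x,y)\in\Sigma^P_V$. Thus, for all $x\in X_1$,
\begin{equation}\label{eq:side}
x\in\cl\{x'\in X_1:F_x\subseteq P_{x'}\}.
\end{equation}

For $x\in X_1$ put
\[
L_x=\{y\in Y_2:F(y)\subseteq P_x\},\qquad H_x=\{y\in Y_2:F(y)\cap N_x\neq\emptyset\}.
\]
A level other than $F_x$ misses $I_x$, so $Y_2=L_x\sqcup F_x\sqcup H_x$. The sets $L=\{(x,y):y\in L_x\}$ and $H=\{(x,y):y\in H_x\}$ are open, by continuity of $F(y)$. We have $F_x\subseteq\cl(H_x)$, because $N_x\cap Y_2\subseteq H_x$. By~\eqref{eq:side} we also have $\{x\}\times F_x\subseteq\cl(L)$. So $F_x\subseteq\cl(L_x)$ whenever $x$ is good for $L$.

By Lemma~\ref{lem:good} there is a nonempty definable open set $X\subseteq X_1$ of points good for $L$. Let $Y=\bigcup_{x\in X}F_x$, and intersect the partitions with $Y$.
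\end{proof}

The third step orders the levels.

\begin{proposition}\label{prop:arc}
Every solid set contains an arc.
\end{proposition}
\begin{proof}
Let $Y$, $X$ and the partitions be as in Lemma~\ref{lem:levels}. By (1) and (2), the level of a point depends continuously on the point. Fix $x_1\in X$ and a compact neighborhood $T$ of $F_{x_1}$ in $Y$. Apply Lemma~\ref{lem:essential} to $T$ and the partition $Y=L_{x_1}\sqcup F_{x_1}\sqcup H_{x_1}$, obtaining $A$ and $B$. Let $X'$ be a definable open neighborhood of $x_1$ such that, for all $x\in X'$,
\[
A\subseteq L_x,\qquad B\subseteq H_x,\qquad F_x\subseteq T.
\]

Let $x,x'\in X'$ with $F_x\neq F_{x'}$. Each of the two levels lies on one side of the other. We will use that $\cl(L_x)\cap Y\subseteq L_x\cup F_x$, and similarly for $H_x$.
\begin{itemize}
\item Suppose that $F_x\subseteq H_{x'}$ and $F_{x'}\subseteq H_x$. Then $L_x\cap L_{x'}$ is clopen in $Y$. It contains $A$ and misses $B$, which is impossible.
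\item Suppose that $F_x\subseteq L_{x'}$ and $F_{x'}\subseteq L_x$. Then $H_x\cap H_{x'}$ is clopen in $Y$. Its complement contains $A$ and misses $B$, which is again impossible.
\end{itemize}
Therefore
\begin{equation}\label{eq:anti}
F_x\subseteq L_{x'}\iff F_{x'}\subseteq H_x.
\end{equation}
When the two sides of~\eqref{eq:anti} hold, $L_x\cap H_{x'}\cap T$ is clopen in $T$. It misses $\bd_Y(T)\subseteq A\cup B$, so it is empty because $Y$ is solid. Hence
\begin{equation}\label{eq:trans}
F_x\subseteq L_{x'}\implies L_x\cap T\subseteq L_{x'}.
\end{equation}

Let $O=\bigcup_{x\in X'}F_x$, an open subset of $Y$ contained in $T$. For $y,y'\in O$, write $y<y'$ if $y\in L_{x'}$, where $x'\in X'$ and $y'\in F_{x'}$. By~\eqref{eq:anti} this does not depend on the choice of $x'$, and points on distinct levels are comparable in exactly one way. By~\eqref{eq:trans} the relation is transitive. So it induces a linear order on the levels in $O$. By (2) and (3) of Lemma~\ref{lem:levels}, $<$ is open in $O^2$. By (4), every point of $O$ is a limit of smaller points and of larger points. It follows that the order is dense.

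It remains to find a compact interval. Let $T'\subseteq O$ be a compact neighborhood of $F_{x_1}$. The compact set $T\setminus\inte_Y(T')$ is the union of compact sets $A'\subseteq L_{x_1}$ and $B'\subseteq H_{x_1}$. For $x$ near $x_1$ we still have $A'\subseteq L_x$ and $B'\subseteq H_x$. Choose $y_-<y_+$ on levels $F_x$ and $F_{x'}$ with $x$ and $x'$ this close to $x_1$. Then
\[
C=\{y\in O:y_-\leq y\leq y_+\}
\]
misses $A'\cup B'$. So it is a closed subset of $T'$, and hence compact.

Finally we check that the quotient map of $C$ is open. The union of the levels that meet a given definable open subset of $C$ is open in $C$. Its complement is a compact union of levels, so it has closed image. Thus $C$ is an arc.
\end{proof}

\section{Charts}\label{sec:charts}

We now allow definable sets to lie in products of powers of $K$ and quotients $J$ of arcs. Such a set is definable if its preimage under the quotient maps is. These maps are continuous, open and surjective, so taking preimages commutes with closure and interior. Hence Facts~\ref{fct:cons} and~\ref{fct:baire}, Corollary~\ref{cor:baire} and Lemma~\ref{lem:good} remain valid for such sets.

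Applying Lemma~\ref{lem:good} to the graph of a definable map $g:D\to Q$, and to the transposed graph, gives two consequences:
\begin{itemize}
\item $g$ is continuous on a dense open subset of $D$, definable uniformly in $g$;
\item if $g$ is continuous and its image has interior in $Q$, then $g$ restricts to an open map on some nonempty definable open subset of $D$.
\end{itemize}

\begin{definition}
A \emph{chart of length $k$} on a nonempty locally closed definable set $\Omega$ is a definable continuous open map $h:\Omega\to J_1\times\cdots\times J_k$, where the $J_i$ are quotients of arcs. For $k=0$ the target is a point.
\end{definition}

\begin{lemma}\label{lem:bound}
The lengths of charts on subsets of $K$ are bounded.
\end{lemma}
\begin{proof}
Let $h=(h',h_k)$ be a chart of length $k\geq1$ on $\Omega$, with last coordinate $h_k$. Choose $x\in\Omega$ and $U$ such that $T=\oU[x]\cap\Omega$ is compact and $h_k<\max J_k$ on $T$. For $t\in h'(T)$, the function $h_k$ attains a maximum on $T\cap h'^{-1}(t)$. Since $h$ is open and $J_k$ is dense, the maximum is attained on $\bd_\Omega(\oU[x])$.

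So $h'$ maps this boundary onto $h'(T)$, which has interior. Therefore an open subset of the boundary carries a chart of length $k-1$. By induction we obtain a chain of length $k$ for the family of sets $\oU[x]$, and Lemma~\ref{lem:chain} applies.
\end{proof}

An arc lying in a single fiber of a chart yields a new coordinate on an open set.

\begin{lemma}\label{lem:extend}
Let $h:\Omega\to Q$ be a chart of length $k$. If some fiber of $h$ is not thin, then some open subset of $\Omega$ carries a chart of length $k+1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:arc}, some fiber $h^{-1}(t)$ contains an arc $C$, with quotient map $f:C\to J$. For $x\in\Omega\cap U[C]$ put
\[
g_U(x)=\max f(C\cap\oU[x]).
\]
Let $\Omega_U$ be a dense open subset of $\Omega\cap U[C]$ on which $g_U$ is continuous, definable uniformly in $U$. It suffices to show that $(h,g_U)(\Omega_U)$ has interior in $Q\times J$ for some $U$.

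Suppose not. Then its closure $S^U$ is nowhere dense for every $U$. Let $W_1,\ldots,W_m\subseteq J$ be given by Fact~\ref{fct:baire} for the definable family of all fibers $S^U_s\subseteq J$, with $s\in Q$. Choose $y_j\in C$ with $f(y_j)\in W_j$. By continuity of $f$, there is $U$ such that $g_U$ maps $\Omega\cap U[y_j]$ into $W_j$ for each $j$.

The open set $h(\Omega_U\cap U[y_j])$ is dense in $h(\Omega\cap U[y_j])$, which is an open neighborhood of $t$. Hence
\[
\bigcap_{j\leq m} h(\Omega_U\cap U[y_j])
\]
is nonempty and open. Pick a point $s$ in it that is good for the dense set $(Q\times J)\setminus S^U$. Then $S^U_s$ has empty interior in $J$ and meets every $W_j$. This is a contradiction.
\end{proof}

We now return to the original model.

\begin{proposition}\label{prop:chart}
In $\Mm$, every nonempty open subset of $K$ contains a nonempty definable open set $\Omega$ with a chart $h$ and a definable family $\Gg$ such that the following holds. Every point of $\Omega$ has a neighborhood basis in its fiber consisting of compact open subsets of the fiber that belong to $\Gg$.
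\end{proposition}
\begin{proof}
We may assume that the given open set is definable. In $\MM$, choose a chart of maximal length on an open subset of it, using Lemma~\ref{lem:bound}. By Lemma~\ref{lem:extend} all its fibers are thin. Let $\Gg$ be given by Lemma~\ref{lem:thin}. The points with the stated property form a definable dense subset of the domain, and by Fact~\ref{fct:cons} we may shrink the domain into this subset. The conclusion is now a first-order condition on the parameters of $\Omega$, the arcs, $h$ and $\Gg$. So these parameters can be found in $\Mm$.
\end{proof}

\section{Local triviality}\label{sec:trivial}

In this section we work in $\Mm$, so compactness has its usual meaning. An open map with totally disconnected fibers need not be locally trivial anywhere, since its sheets may merge. The uniform definability in Proposition~\ref{prop:chart} rules this out.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
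It suffices to find an open set of the required form inside each nonempty open subset of $X$. Since $X$ has a dense open locally closed subset, we may assume that the given open set lies in a compact definable set $K\subseteq X$. Let $\Omega$, $h$ and $\Gg$ be as in Proposition~\ref{prop:chart}. We identify the target of $h$ with $[0,1]^k$.

Choose $x\in\Omega$ with $h(x)\in(0,1)^k$, and a definable compact neighborhood $T$ of $x$ in $\Omega$ whose boundary misses the fiber of $x$. Choose an open box $Q\subseteq(0,1)^k$ around $h(x)$, contained in $h(T)$ and disjoint from $h(\bd T)$. For $W\subseteq Q$ write $T_W=T\cap h^{-1}(W)$, and write $T_t$ for $T_{\{t\}}$. Then $T_Q$ is open in $\Omega$, and $h:T_Q\to Q$ is proper, open and surjective.

For an entourage $V$, define an equivalence relation $E_V$ on $T_Q$ as follows. Two points are equivalent if they lie in the same fiber $T_t$, and belong to the same sets $G\in\Gg$ satisfying $V[G]\cap T_t=G$. These relations are uniformly definable, and they decrease with $V$. Their intersection is equality, by the choice of $\Gg$. Each $E_V$ contains $V\cap T_t^2$, so it is clopen in $T_t^2$ and has finitely many classes in $T_t$.

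Let $D=\{(x,x')\in T_Q^2:h(x)=h(x')\}$. Regard $E_V$ and $D\setminus E_V$ as subsets of $Q\times K^2$, via $h$. By Lemma~\ref{lem:good} and Corollary~\ref{cor:baire}(1), there is an open box $W\subseteq Q$ such that, for arbitrarily small $V$, every point of $W$ is good for both sets. Let $\mathcal V$ be the set of these $V$. Over a good point, closures can be computed in the fiber. So for $V\in\mathcal V$ the relation $E_V$ is clopen in $D\cap T_W^2$.

Fix $V\in\mathcal V$ and $t\in W$. Enclose the $E_V$-classes of $T_t$ in disjoint open sets $O_1,\ldots,O_m$. Let $s$ be close to $t$. By properness, $T_s$ is covered by the $O_i$. By openness, it meets each of them. By properness and clopenness of $E_V$, two points of $T_s$ are equivalent exactly when they lie in the same $O_i$. Thus
\[
T_W/E_V\longrightarrow W
\]
is a finite covering map. It is trivial, because $W$ is a box.

Fix $t_0\in W$ and let $Z=T_{t_0}$. Following the sheets gives continuous maps $\pi_V:T_W\to Z/E_V$, for $V\in\mathcal V$. Each induces bijections $T_t/E_V\to Z/E_V$. They are compatible, since $T_W/E_{V'}\to T_W/E_V$ sends sheets to sheets when $V'\subseteq V$. The relations $E_V$, for $V\in\mathcal V$, form a directed family whose intersection is equality. So every fiber $T_t$ is the inverse limit of its finite quotients $T_t/E_V$. We obtain a continuous map $\pi:T_W\to Z$ that is bijective on each fiber. Then
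\[
(h,\pi):T_W\longrightarrow W\times Z
\]
is a proper continuous bijection, and hence a homeomorphism.

The space $Z$ is compact, metrizable and totally disconnected. So it has a clopen subset $Z'$ that is a point or a Cantor set. Let $W'$ be an open box whose closure lies in $W$. The preimage of $\cl(W')\times Z'$ is a compact open subset of the definable set $T_{\cl(W')}$. It is therefore a finite union of traces of balls, and so it is definable. The preimage of $W'\times Z'$ is the required open set, and its real coordinates are those of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Let $K$ be a compact definable set that is not totally disconnected. If $K(\MM)$ is not thin, then it contains an arc by Proposition~\ref{prop:arc}. The same then holds in $\Mm$, and we are done.

Suppose that $K(\MM)$ is thin. By Lemma~\ref{lem:thin} and elementarity, there is in $\Mm$ a definable family $\Gg$ of compact open subsets of $K$ such that every nonempty open subset of $K$ contains a nonempty member of $\Gg$. Apply Corollary~\ref{cor:descent} to the family of sets $\oU[G]$, for $G\in\Gg$. We obtain a compact definable set $Y\subseteq K$ that contains a continuum $\Lambda$, and such that every set $\bd_Y(\oU[G])$ is totally disconnected. Put
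\[
S_{U,V}=\bigcup\{\bd_Y(\oU[G]) : G\in\Gg,\ V[G]\cap K=G\}.
\]
This is a definable family. Each union is finite, because $K$ is compact. A closed totally disconnected subset of a continuum has empty interior in it, by the boundary bumping theorem~\cite[Chapter V]{Nad92}. So $S_{U,V}$ is closed and has empty interior in $\Lambda$.

Let $W_1,\ldots,W_m$ be nonempty proper open subsets of $\Lambda$, and pick $c_j\in W_j$. For small enough $U$, and nonempty $G_j\in\Gg$ with $G_j\subseteq U[c_j]$, we have
\[
c_j\in\oU[G_j]\cap\Lambda\subseteq W_j.
\]
As $\Lambda$ is connected, $\bd_Y(\oU[G_j])$ meets $W_j$. For small enough $V$ we have $V[G_j]\cap K=G_j$ for all $j$. Then $S_{U,V}$ meets every $W_j$, contradicting Fact~\ref{fct:baire}.

For the last assertion, note that a locally compact Hausdorff space is totally disconnected as soon as every point has a compact totally disconnected neighborhood.
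\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
We may assume that $X$ is not discrete. Then the sets $\{(x,y):d(x,y)<d(u,v)\}$, for $u\neq v$, form a definable basis of the metric uniformity. So $X$ is finite dimensional by Theorem~\ref{thm:dim}.

A point $x$ that is not isolated has a compact neighborhood $\{y:d(x,y)\leq d(x,v)\}$ with $v\neq x$. This set is definable and infinite. The relation $d(x,y)<d(u,v)$ is open, and makes this set a compact $\NTP$ uniform structure. Theorem~\ref{thm:main} applied to these neighborhoods gives (1). Statement (2) follows because $\R^k\times2^\omega$ is not locally connected, and (3) follows from (2).
\end{proof}

\begin{remark}\label{rem:sharp}
\begin{enumerate}
\item A definable topology does not suffice in Theorem~\ref{thm:main}. Consider Wa\.zewski's universal dendrite of order three, with the tree order obtained by choosing a root. It is $\NIP$, as are all trees~\cite{Par82}. The components of complements of at most three points form a definable basis for its topology. The space is compact, metrizable and locally connected. Its branch points are dense, so no nonempty open subset is a manifold.
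\item Some compactness is needed. Take an algebraically closed valued field with value group $\R$. Its closed balls of nonzero radius form an $\R$-tree with dense branch points. This tree, together with its metric, is interpretable in the valued field, and hence is $\NIP$.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} is a generic statement. It applies again to any closed definable set of exceptional points, but our proof does not show that this process stops.

\begin{question}
Let $\Mm$ be as in Theorem~\ref{thm:main}. Is every compact definable set a finite union of locally closed definable sets, each locally homeomorphic to the product of a Euclidean space and a totally disconnected space?
\end{question}

\end{document}
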